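\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal range and boundary layers for higher-order materials]{Optimal range of coefficients and boundary layers in phase transitions for anisotropic higher-order materials}
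\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\Gamma$-limit as $\e\to0$ of
\[
F_\e(u)=\int_\Omega\Bigl[\frac1\e W(u)+\sum_{\ell=1}^kq_\ell\e^{2\ell-1}|\nabla^{(\ell)}u|_\ell^2\Bigr]dx,\qquad q_k=1,
\]
for arbitrary real coefficients $q_1,\dots,q_{k-1}$, arbitrary tensor norms, and Lipschitz domains. Brusca, Donati, and Trifone computed it on $C^1$ domains when the negative coefficients are small. We determine the optimal range of coefficients, which for superquadratic $W$ is a convex set independent of $\Omega$. In its interior the functionals are equi-coercive and converge to an anisotropic perimeter plus a boundary-layer energy. Outside its closure the limit is $-\infty$ on all phase configurations. The boundary term can be non-zero and can depend on the phase that touches the boundary. For quadratic potentials we find the sharp additional condition on the domain. The case $d=1$, $k=2$ proves a conjecture of Cicalese, Spadaro, and Zeppieri.
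\end{abstract}
\maketitle

\section{Introduction}

In the paper \cite{BDT}, Brusca, Donati, and Trifone consider a double-well energy perturbed by derivatives of several orders,
\begin{equation}\label{functional}
F_\e(u,\Omega):=\int_\Omega\Bigl[\frac1\e W(u)+\sum_{\ell=1}^kq_\ell\e^{2\ell-1}|\nabla^{(\ell)}u|_\ell^2\Bigr]dx,\qquad u\in H^k(\Omega),
\end{equation}
extended by $+\infty$ to the rest of $L^2(\Omega)$. Here $\Omega\subset\R^d$ is bounded and open, $k\ge2$, $q_k=1$, $q:=(q_1,\dots,q_{k-1})\in\R^{k-1}$, and $|\cdot|_\ell$ is any norm on symmetric $\ell$-tensors. Their potential $W:\R\to[0,+\infty)$ is continuous and satisfies
\begin{itemize}
\item[(H1)] $W^{-1}(0)=\{-1,1\}$;
\item[(H2)] $W(s)\ge(|s|-1)^2$;
\item[(H3)] $W(s)\le W(t)+1$ whenever $|s|\le|t|$.
\end{itemize}
Their main result \cite[Theorem 1.3]{BDT} states that, if $\partial\Omega$ is $C^1$ and the negative coefficients are small enough, then $F_\e$ $\Gamma$-converges in $L^2(\Omega)$ to
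\[
F_0(u):=\int_{S(u)}g(\nu_u)\,d\Hd\quad\text{on }BV(\Omega;\{\pm1\}),\qquad F_0:=+\infty\text{ elsewhere}.
\]
To define $g$, let $Q_T^\nu$ be an open cube of side $T$, centred at $0$, with two faces orthogonal to $\nu$. Fix $\overline u\in H^k_{\rm loc}(\R;[-1,1])$ with $\overline u(t)=\sgn t$ for $|t|\ge1/8$, and put $\overline u^\nu_\e(x):=\overline u(x\cdot\nu/\e)$. Then
\begin{equation}\label{g}
g(\nu):=\inf\bigl\{T^{1-d}F_1(v,Q_T^\nu):\ T>1,\ v\in H^k(Q_T^\nu),\ v=\overline u_1^\nu\text{ near }\partial Q_T^\nu\bigr\}.
\end{equation}

The smallness of the coefficients enters through a nonlinear interpolation inequality that makes the energy non-negative. This strategy goes back to Chermisi, Dal Maso, Fonseca, and Leoni \cite{CDFL} and to Cicalese, Spadaro, and Zeppieri \cite{CSZ} for $k=2$. It cannot reach the optimal range in general, because the energy may become negative near $\partial\Omega$ while the pure phases are still stable in the bulk. For $d=1$, $k=2$, and the quartic potential, the introduction of \cite{CSZ} conjectures that a sharp-interface limit persists up to the onset of oscillations, with an additive constant due to boundary layers.

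In this paper we prove a statement of this kind in every dimension, for every order, and for all norms. The relevant set of coefficients is
\[
\Q:=\bigl\{q:\ F_1(v,\R^d)\ge0\text{ whenever }a=\pm1\text{ and }v-a\in H^k(\R^d)\text{ has compact support}\bigr\}.
\]
It is closed, convex, independent of $\Omega$, and it contains $[0,+\infty)^{k-1}$. With $H_\nu:=\{x\cdot\nu>0\}$ and $a=\pm1$, the energy of a boundary layer is
\begin{equation}\label{gamma}
\begin{aligned}
\gamma_a(\nu):=\inf\bigl\{T^{1-d}F_1(v,H_\nu):\ &T>0,\ v-a\in H^k(H_\nu),\\ &v=a\text{ outside a compact subset of }Q_T^\nu\bigr\}.
\end{aligned}
\end{equation}
No condition is imposed on $Q_T^\nu\cap\partial H_\nu$, and $\gamma_a\le0$. Denoting by $\nu_\Omega$ the inner normal and by $\tr u$ the trace, we set
\[
\F(u):=\int_{S(u)}g(\nu_u)\,d\Hd+\int_{\partial\Omega}\gamma_{\tr u}(\nu_\Omega)\,d\Hd\quad\text{on }BV(\Omega;\{\pm1\}),\qquad\F:=+\infty\text{ elsewhere}.
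\]
We also let $\F_{-\infty}$ be equal to $-\infty$ on $L^2(\Omega;\{\pm1\})$ and to $+\infty$ elsewhere.

We drop (H2), and we replace (H3) by the weaker condition
\begin{itemize}
\item[(M)] there is $\beta\ge1$ such that $W(s)\le\beta(1+W(t))$ whenever $s$ lies between $0$ and $t$.
\end{itemize}
It holds for every $W$ that is monotone near $+\infty$ and near $-\infty$ and non-decreasing in $|s|$ there. Our growth condition is
\begin{itemize}
\item[(G)] $\displaystyle\liminf_{|s|\to\infty}\frac{W(s)}{s^2}>\Lambda(q,\Omega):=\limsup_{\e\to0}\ \sup_{\|w\|_{L^2(\Omega)}=1}\Bigl(-\sum_{\ell=1}^kq_\ell\e^{2\ell}\int_\Omega|\nabla^{(\ell)}w|_\ell^2\,dx\Bigr)$,
\end{itemize}
where $w\in H^k(\Omega)$. The number $\Lambda(q,\Omega)$ is finite. Hence \emph{{\rm(G)} holds for all $q$ and $\Omega$ if $W(s)/s^2\to+\infty$}, as for the quartic potential.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary, and assume {\rm(H1)} and {\rm(M)}.
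\begin{itemize}
\item[(i)] If $q\in\inte\Q$ and {\rm(G)} holds, then every sequence with $\e_n\to0$ and $\sup_nF_{\e_n}(u_n,\Omega)<+\infty$ is precompact in $L^2(\Omega)$, and $F_\e$ $\Gamma$-converges to $\F$ in $L^2(\Omega)$. Moreover $\inf g>0$, and $\gamma_{\pm1}(\nu_\Omega)$ is essentially bounded.
\item[(ii)] If $q\notin\Q$, then $F_\e$ $\Gamma$-converges to $\F_{-\infty}$.
\item[(iii)] If $q\in\partial\Q$ and {\rm(G)} holds, then there is a constant $C$ such that $F_\e\ge-C$ for small $\e$ and
\[
F_0-C\le\Gamma\text{-}\liminf F_\e\le\Gamma\text{-}\limsup F_\e\le\F\qquad\text{on }BV(\Omega;\{\pm1\}).
\]
If $\partial\Omega$ is flat near $\Hd$-a.e.\ point, as for a polyhedron, the $\Gamma$-limit exists on $BV(\Omega;\{\pm1\})$ and equals $\F$.
\end{itemize}
\end{theorem}

The next result shows that (G) is superfluous for non-negative coefficients, and that otherwise it is sharp.

\begin{theorem}\label{growth}
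Let $\Omega$ be as above, and assume {\rm(H1)} and {\rm(M)}.
\begin{itemize}
\item[(i)] If all $q_\ell\ge0$, then $F_\e$ $\Gamma$-converges to $F_0$ in $L^2(\Omega)$, with no lower bound on $W$ at the wells or at infinity.
\item[(ii)] If $\limsup_{|s|\to\infty}W(s)/s^2<\Lambda(q,\Omega)$, then $F_{\e_n}$ $\Gamma$-converges to $\F_{-\infty}$ along some sequence $\e_n\to0$.
\end{itemize}
\end{theorem}

Theorem \ref{main}(i) contains \cite[Theorem 1.3]{BDT}, and it identifies exactly when the limit is $F_0$ (Remark \ref{compare}). Example \ref{wetting} has $\gamma_1<\gamma_{-1}$, so in general the boundary term is a wetting energy rather than an additive constant. For even potentials we obtain the conjecture of \cite{CSZ}.

\begin{corollary}\label{CSZ}
Let $d=1$, $k=2$, $q_1=-\kappa$, and $W(s)=(s^2-1)^2/4$. Let $\Omega$ be an interval and let both norms be the absolute value. Let $\kappa_1$ be the infimum of $\int_J(W(v)+|v''|^2)\,dt\big/\int_J|v'|^2\,dt$ over bounded intervals $J$ and non-constant $v\in H^2(J)$ with $v'=0$ on $\partial J$. For every $\kappa<\kappa_1$ the functionals are equi-coercive and $\Gamma$-converge, in $L^1$ and in $L^2$, to $g\,\#S(u)+2\gamma$, with constants $g>0\ge\gamma$. For $\kappa>\kappa_1$ the $\Gamma$-limit in $L^2$ is $\F_{-\infty}$.
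\end{corollary}

We also prove the periodic cell formula for $g$ that is left open in \cite{BDT} (Proposition \ref{periodic}).

Our description is incomplete at the thresholds. For $d\ge2$ and $q$ in the null set $\partial\Q$, we do not identify the limit outside $BV$, or its boundary part on curved boundaries. For $d=1$ this case is settled in Remark \ref{critical}. We do not treat the case in which $\Lambda(q,\Omega)$ lies between the lower and upper limits of $W(s)/s^2$, and we do not know whether (M) can be removed.

The proofs use no nonlinear interpolation inequality. The main tool is a localization formula (Lemma \ref{loc}), obtained by averaging cut-off functions over the level sets of a weight. It is a form of De Giorgi's averaging method, used for this problem in \cite{CDFL,BDT}, and it plays the role of the IMS formula for Schr\"odinger operators. Its leading term is linear in the weight, so the sign of the energy density is irrelevant. An exponential weight turns stability in the bulk into a G\r{a}rding-type inequality up to the boundary. A second weight removes the rough part of a Lipschitz boundary, along a sawtooth region of the kind familiar from harmonic analysis. Both $\Gamma$-inequalities then follow from one covering by cubes, in the spirit of \cite{BFM}.

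We close with further related work. The case $q=0$ is studied in \cite{FM} for $k=2$ and in \cite{BDS} for all $k$. Oscillating minimizers for large negative $q_1$ are analysed in \cite{MPT}. Brazke, G\"otzmann, and Kn\"upfer \cite{BGK} treat $d=1$ with one negative coefficient, below the constant of an interpolation inequality. Like \cite{CSZ}, they need no assumption of type (M). Braides and Picerni \cite{BP} treat positive fractional perturbations of higher order in any dimension.

\section{Notation and preliminaries}

\textbf{Notation.} From now on $\Omega$ is bounded and Lipschitz, and (H1) and (M) hold. Constants $C,c>0$ may depend on $d,k,q,W,\overline u,\Omega$, and the norms, but not on the small parameters. We write $x=(x',x_d)$, and $Q_r'$ is the cube of side $r$ centred at $0$ in $\R^{d-1}$. For $d=1$, $\R^{d-1}$ is a point of measure one. The mollifier $\rho_\e\ge0$ is supported in $B_{\e/2}$. For $BV$ functions we refer to \cite{AFP}. We use the densities
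\[
p_\e[u]:=\sum_{\ell=1}^kq_\ell\e^{2\ell-1}|\nabla^{(\ell)}u|_\ell^2,\quad f_\e[u]:=\frac{W(u)}\e+p_\e[u],\quad e_\e[u]:=\frac{W(u)}\e+\sum_{\ell=1}^k\e^{2\ell-1}|\nabla^{(\ell)}u|_\ell^2,
\]
and $G_\e(u,A):=\int_Ae_\e[u]\,dx$. A function in $H^k(A)$ has \emph{finite energy} if $G_\e(u,A)<+\infty$. Note that $|f_\e|\le Ce_\e$ and $F_\e(v(\cdot/\e),\e A)=\e^{d-1}F_1(v,A)$. For $\delta\in(0,1)$, a superscript $\delta$ refers to the coefficients $q^\delta_\ell:=(q_\ell-\delta)/(1-\delta)$, so that
\begin{equation}\label{split}
f_\e=(1-\delta)f^\delta_\e+\delta e_\e .
\end{equation}

\textbf{Linear interpolation.} By \cite[Theorem 5.2]{AF}, for every $\tau>0$ there is $C_\tau$ such that
\begin{equation}\label{lin}
\sum_{\ell=1}^{k-1}\e^{2\ell}\int_\Omega|\nabla^{(\ell)}w|_\ell^2\le\tau\e^{2k}\int_\Omega|\nabla^{(k)}w|_k^2+C_\tau\int_\Omega w^2\qquad(w\in H^k(\Omega),\ \e<1).
\end{equation}
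Hence $0\le\Lambda(q,\Omega)<+\infty$. Being convex in $q$, the function $\Lambda$ is continuous in $q$.

\begin{lemma}\label{apriori}
For any $q$, if $u_n\to u$ in $L^2(\Omega)$, $\e_n\to0$, and $\sup_nF_{\e_n}(u_n,\Omega)<+\infty$, then $|u|=1$ a.e.\ and $\e_nG_{\e_n}(u_n,\Omega)\to0$.
\end{lemma}
\begin{proof}
Let $L_n$ be the left-hand side of \eqref{lin} for $w=u_n$, and put $A_n:=\e_nG_{\e_n}(u_n,\Omega)-L_n$. The energy bound gives $A_n\le C\e_n+CL_n$. For $\varphi\in C_c^\infty(\Omega)$, \eqref{lin} applied to $u_n-\varphi$ gives $L_n\le4\tau A_n+2C_\tau\|u_n-\varphi\|_2^2+o(1)$. For small $\tau$ we deduce $\limsup_n(A_n+L_n)\le C\|u-\varphi\|_2^2$. Let $\varphi\to u$. Fatou's lemma then gives $W(u)=0$.
\end{proof}

\textbf{A reference family.} For $u\in BV(\Omega;\{\pm1\})$, let $\tilde u$ be its extension by $1$ to $\R^d$, and let $\mu_u$ be the restriction of $\Hd$ to $S(u)\cup\partial\Omega$. Then $|D\tilde u|\le2\mu_u$.

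\begin{lemma}\label{ref}
Let $\Theta\in C^\infty(\R;[-1,1])$ satisfy $\Theta(s)=\sgn s$ for $|s|\ge1/2$. Then $z_\e:=\Theta(\tilde u*\rho_\e)\to u$ in $L^2(\Omega)$, and $\limsup_\e\int_\Omega\zeta e_\e[z_\e]\le C\int\zeta\,d\mu_u$ for every continuous $\zeta\ge0$.
\end{lemma}
\begin{proof}
We have $e_\e[z_\e]\le C/\e$, and $e_\e[z_\e](x)=0$ unless $|\tilde u*\rho_\e(x)|<1/2$. In that case both phases fill a fixed fraction of $B_\e(x)$, so $|D\tilde u|(B_\e(x))\ge c\e^{d-1}$ by the relative isoperimetric inequality. Thus $e_\e[z_\e](x)\le C\e^{-d}\mu_u(B_\e(x))$, and Fubini's theorem concludes.
\end{proof}

\textbf{Lipschitz boundaries.} Given $x_0\in\partial\Omega$, we use coordinates in which $x_0=0$ and $\nu_\Omega(x_0)=e_d$, and we write $Q_r:=Q'_r\times(-r/2,r/2)$.

\begin{lemma}\label{geom}
For $\Hd$-a.e.\ $x_0\in\partial\Omega$, every $\eta\in(0,1)$, and all sufficiently small $r$, there are a compact set $K\subset\overline{Q'_r}$ and an $\eta$-Lipschitz function $\psi:\R^{d-1}\to\R$ with $\psi(0)=0$ with the following properties. The graph $\Sigma$ of $\psi|_K$ lies in $\partial\Omega$, $\Hd(\partial\Omega\cap\overline{Q_r})\le2r^{d-1}$, and
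\begin{gather}
\Hd(Q'_r\setminus K)+\Hd(\partial\Omega\cap\overline{Q_r}\setminus\Sigma)\le\eta r^{d-1},\label{geom1}\\
\{x\in Q_{2r}:x_d>\psi(x')+2\eta\dist(x',K)\}\subset\Omega\cap Q_{2r}\subset\{x_d>\psi(x')\}.\label{geom2}
\end{gather}
\end{lemma}
\begin{proof}
By the theorems of Rademacher, Egorov, and Lusin, almost all of $\partial\Omega$ is covered by countably many compact sets $S$ on which $\nu_\Omega$ is continuous and the following holds. For each $\tau>0$, if $z\in S$ and $|x-z|$ is small, uniformly in $z$, then $x\in\Omega$ when $(x-z)\cdot\nu_\Omega(z)>\tau|x-z|$, and $x\notin\Omega$ when $(x-z)\cdot\nu_\Omega(z)<-\tau|x-z|$. Almost every $x_0\in S$ is such that both $\Hd(S\cap\overline{Q_r})$ and $\Hd(\partial\Omega\cap\overline{Q_r})$ equal $(1+o(1))r^{d-1}$. Fix such a point.

Let $\Sigma$ be the set of $z\in\partial\Omega\cap\overline{Q_r}$ such that $\Omega$ contains $\{x\in Q_{2r}:x_d-z_d>\eta|x'-z'|\}$ and does not meet $\{x\in Q_{2r}:x_d-z_d<-\eta|x'-z'|\}$. This set is compact, and it contains $S\cap\overline{Q_r}$ for small $r$. Any $y,z\in\Sigma$ satisfy $|y_d-z_d|\le\eta|y'-z'|$. So $\Sigma$ is the graph, over its projection $K$, of
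\[
\psi(x'):=\max_{z\in\Sigma}\,(z_d-\eta|x'-z'|).
\]
Since $\Hd(K)\ge(1+\eta^2)^{-1/2}\Hd(\Sigma)$, \eqref{geom1} holds for small $r$. The lower cones give the second inclusion in \eqref{geom2}. The upper cone at a point $z\in\Sigma$ with $|x'-z'|=\dist(x',K)$ gives the first.
\end{proof}

\textbf{The cell formulas.} Let $v$ be admissible in \eqref{g} and have finite energy. Place in $Q^\nu_r$ as many adjacent translates of $\e Q_T^\nu$ along $\nu^\perp$ as fit compactly. Let $v_\e$ be the corresponding translate of $v(\cdot/\e)$ on each of them, and $\overline u^\nu_\e$ elsewhere. Then
\begin{equation}\label{tile}
v_\e\to\sgn(x\cdot\nu)\text{ in }L^2,\quad\sup_\e G_\e(v_\e,Q_r^\nu)<+\infty,\quad F_\e(v_\e,Q^\nu_r)\to r^{d-1}T^{1-d}F_1(v,Q^\nu_T).
\end{equation}

\begin{proposition}\label{cell}
The functions $g$ and $\gamma_a$ do not depend on the choice of the cubes and are upper semicontinuous. If $q\in\Q$, then $0\le g\le C$. If $q\in\inte\Q$, then $\inf g>0$.
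\end{proposition}
\begin{proof}
The first sentence follows as in \cite[Proposition 2.4]{BDT}. The tiling \eqref{tile} works for differently oriented cubes, and it works for \eqref{gamma} with $a$ in place of $\overline u^\nu_\e$. Moreover, if $v$ is admissible for $\nu$ and $R$ is a rotation, then $v\circ R^{-1}$ is admissible for $R\nu$, and its energy is continuous in $R$.

Testing with $\overline u_1^\nu$ gives $g\le C$. Let $q\in\Q$, $\nu=e_d$, and let $v$ be admissible in \eqref{g}. Let $V$ consist of $n^{d-1}$ copies of $v$ on $Q'_{nT}\times(-T/2,T/2)$ and equal $\overline u_1^\nu$ elsewhere. For $x_d<-T/2$, redefine $V(x)$ as $V(-x-Te_d)$. Then cut $V-1$ off for $x'\in Q'_{nT+1}\setminus Q'_{nT}$. The result is a compactly supported perturbation of $1$ with energy $2n^{d-1}F_1(v,Q_T)+o(n^{d-1})$. Hence $g\ge0$.

If $q\in\inte\Q$, then $q^\delta\in\Q$ for some $\delta>0$. By \eqref{split} and the inequality $e_1[v]\ge c\sqrt{W(v)}\,|\partial_\nu v|$, we get $g\ge c\delta\int_{-1}^1\sqrt W$.
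\end{proof}

\section{Localization}

There is a bounded, continuous, non-decreasing function $\omega$, with $\omega(0)=0$ and $\omega(s)\ge\min\{s,1\}$, such that
\begin{equation}\label{omega}
W(\lambda s+(1-\lambda)t)\le\beta W(s)+\omega(|s-t|)\qquad\text{for }s\in\R,\ |t|\le1,\ \lambda\in[0,1].
\end{equation}
For $|s|\le2$ this follows from uniform continuity. For $|s|>2$ it follows from (M), because $|s-t|>1$ and the convex combination lies in $[-1,1]$ or between $0$ and $s$.

Given a continuous $\zeta:\R^d\to[0,1]$, let $\osc_\e\zeta(x)$ be its oscillation on $B_\e(x)$. We define
\[
\phi_t:=\chi_{\{\zeta>t\}}*\rho_\e,\qquad R_\e(\zeta;u,v):=\int_A\osc_\e\zeta\,\Bigl(e_\e[u]+e_\e[v]+\frac{|u-v|^2+\omega(|u-v|)}\e\Bigr)dx,
\]
where $A$ is the bounded open set on which $u$ and $v$ are considered.

\begin{lemma}\label{loc}
For any $q$, let $u,v$ have finite energy on $A$, with $|v|\le1$, and put $w_t:=\phi_tu+(1-\phi_t)v$. Then
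\begin{equation}\label{loc1}
\Bigl|\int_0^1F_\e(w_t,A)\,dt-\int_A\bigl(\zeta f_\e[u]+(1-\zeta)f_\e[v]\bigr)\Bigr|\le CR_\e(\zeta;u,v).
\end{equation}
Likewise, if $\lambda>0$, $b_\e[w]:=p_\e[w]+\lambda w^2/\e$, and $w\in H^k(A)$, then
\begin{equation}\label{loc2}
\Bigl|\int_0^1\!\!\int_Ab_\e[\phi_tw]\,dx\,dt-\int_A\zeta b_\e[w]\Bigr|\le C_\lambda\int_A\osc_\e\zeta\,\Bigl(\frac{w^2}\e+\sum_{\ell=1}^k\e^{2\ell-1}|\nabla^{(\ell)}w|_\ell^2\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$, and let $I_x$ be the closure of $\zeta(B_\e(x))$, an interval of length $\osc_\e\zeta(x)$. If $t\notin I_x$, then $\phi_t$ is constantly $0$ or $1$ near $x$. So, at $x$,
\[
f_\e[w_t]=\chi_{\{\zeta>t\}}f_\e[u]+\chi_{\{\zeta\le t\}}f_\e[v].
\]
If $t\in I_x$, both sides are bounded in absolute value by $C$ times the bracket in $R_\e$. This follows from \eqref{omega}, the Leibniz rule, and $|\nabla^{(j)}\phi_t|\le C\e^{-j}$. Integrating in $t$ and $x$ gives \eqref{loc1}. The proof of \eqref{loc2} is the same.
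\end{proof}

We shall use the following bound on the remainder. Suppose that $\zeta\in C^1$, that $u_\e\to u$ and $v_\e\to v$ in $L^2(A)$ with $|u|=|v|=1$, and that $\e G_\e(u_\e,A)+\e G_\e(v_\e,A)\to0$. Since $\e^{-1}\osc_\e\zeta\le2|\nabla\zeta|+o(1)$ uniformly on $A$,
\begin{equation}\label{rem}
\limsup_\e R_\e(\zeta;u_\e,v_\e)\le C\int_{A\cap\{u\ne v\}}|\nabla\zeta|\,dx .
\end{equation}

We now pass from stability in $\R^d$ to a lower bound on $\Omega$. Put $d_\Omega(x):=\dist(x,\R^d\setminus\Omega)$.

\begin{proposition}\label{garding}
Let $q\in\Q$ and assume {\rm(G)}. There are $\theta\in(0,1)$ and $\delta\ge0$, with $\delta>0$ if $q\in\inte\Q$, such that
\begin{equation}\label{gar}
F_\e(u,\Omega)\ge\delta G_\e(u,\Omega)-C\int_\Omega\omega(|u-a|)\,dm_\e,\qquad dm_\e:=\e^{-1}e^{-\theta d_\Omega/\e}\chi_\Omega\,dx,
\end{equation}
for $a=\pm1$, all small $\e$, and all $u$ of finite energy.
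\end{proposition}
\begin{proof}
It suffices to prove \eqref{gar} with $\delta=0$. Indeed, if $q\in\inte\Q$, then for small $\delta$ the vector $q^\delta$ lies in $\Q$ and satisfies (G), and we conclude by \eqref{split}.

Fix $\lambda$ strictly between the two sides of (G), and $\delta_1\in(0,1)$ with $\Lambda(q^{\delta_1},\Omega)<\lambda$. Then
\begin{equation}\label{quad}
\lambda(s-a)^2\le W(s)+C\omega(|s-a|)\qquad\text{for all }s\in\R.
\end{equation}
Let $\zeta:=\exp(-\theta(d_\Omega/\e-2)^+)$, so that $\osc_\e\zeta\le3\theta\zeta$. Put
\[
X:=\int_\Omega\zeta e_\e[u],\qquad Y:=\e^{-1}\int_\Omega\zeta\,\omega(|u-a|).
\]
By \eqref{quad}, the right-hand sides of \eqref{loc1} with $v=a$ and of \eqref{loc2} with $w=u-a$ are at most $C\theta(X+Y)$. Here and below $C$ is independent of $\theta$.

First apply \eqref{loc1} with the weight $1-\zeta$. The functions $w_t-a$ have compact support in $\Omega$, so $F_\e(w_t,\Omega)\ge0$ by scaling and the definition of $\Q$. Hence
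\[
\int_\Omega(1-\zeta)f_\e[u]\ge-C\theta(X+Y).
\]
Next apply \eqref{loc2} with the weight $\zeta$ and the coefficients $q^{\delta_1}$. For small $\e$ we have $\int_\Omega b_\e^{\delta_1}[\phi_tw]\ge0$, by the definition of $\Lambda$. Together with \eqref{quad}, this gives $\int_\Omega\zeta f^{\delta_1}_\e[u]\ge-C\theta X-CY$. By \eqref{split},
\[
\int_\Omega\zeta f_\e[u]\ge(\delta_1-C\theta)X-CY.
\]
Add the two estimates and choose $\theta$ small. Since $\zeta\le e^2e^{-\theta d_\Omega/\e}$, this proves the claim.
\end{proof}

Since $\Hd(\partial\Omega\cap B_\e(z))\ge c\e^{d-1}$ for $z\in\partial\Omega$, the density of $m_\e$ at $x$ is at most $C\int_{\partial\Omega}\e^{-d}e^{-\theta|x-z|/\e}d\Hd(z)$. By Fubini's theorem and dominated convergence, for continuous $\zeta\ge0$ and Borel sets $B$,
\begin{equation}\label{meps}
\limsup_\e\int\zeta\,dm_\e\le C\int_{\partial\Omega}\zeta\,d\Hd,\qquad\limsup_\e m_\e(B)\le C\Hd(\partial\Omega\setminus B^0),
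\end{equation}
where $B^0$ is the set of points at which $B$ has Lebesgue density zero.

\begin{corollary}\label{weighted}
Under the same assumptions, for every continuous $\zeta:\R^d\to[0,1]$,
\[
\int_\Omega\zeta f_\e[u]\ge-CR_\e(\zeta;u,a)-C\int_{\{u\ne a\}}\zeta\,dm_\e .
\]
\end{corollary}
\begin{proof}
Apply \eqref{gar} to $w_t=a+\phi_t(u-a)$, integrate in $t$, and use \eqref{loc1}. For fixed $x$, the set of $t$ with $\phi_t(x)\ne0$ has measure at most $\zeta(x)+\osc_\e\zeta(x)$. The contribution of the oscillation is absorbed in $R_\e$.
\end{proof}

\section{Compactness}

\begin{proposition}\label{compact}
Let $q\in\inte\Q$ and assume {\rm(G)}. If $\e_n\to0$ and $\sup_nF_{\e_n}(u_n,\Omega)<+\infty$, then a subsequence of $u_n$ converges in $L^2(\Omega)$ to some $u\in BV(\Omega;\{\pm1\})$.
\end{proposition}
\begin{proof}
By \eqref{gar} and \eqref{meps}, $G_{\e_n}(u_n,\Omega)$ is bounded, so we can argue as in \cite{Mod}. Let $\Psi$ be a primitive of $\min\{1,\sqrt W\}$; it is a homeomorphism of $\R$. We have $W(u_n)\to0$ in $L^1$ and $u_n^2\le C(1+W(u_n))$, so the sequence $u_n^2$ is equi-integrable. Moreover $|\nabla\Psi(u_n)|\le Ce_{\e_n}[u_n]$, so $\Psi(u_n)$ is bounded in $BV(\Omega)$. A subsequence of $u_n$ therefore converges a.e., and hence in $L^2$. Its limit $u$ satisfies $|u|=1$ and $\Psi(u)\in BV(\Omega)$.
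\end{proof}

For non-negative coefficients we only need to identify the domain of the limit.

\begin{proposition}\label{domain}
Let all $q_\ell\ge0$. If $\e_n\to0$, $u_n\to u$ in $L^2(\Omega)$, and $\sup_nF_{\e_n}(u_n,\Omega)<+\infty$, then $u\in BV(\Omega;\{\pm1\})$.
\end{proposition}
\begin{proof}
The infimum $c_0$ of $\int_{B_1}(W(v)+|\nabla^{(k)}v|_k^2)$, under the constraint that $|v+1|^2$ has mean $1$ on $B_1$, is positive. Otherwise Rellich's theorem would yield a polynomial with values in $\{\pm1\}$ satisfying the constraint.

By Lemma \ref{apriori}, $|u|=1$. Fix an open set $U\Subset\Omega$, and let $\pi_n(x)$ be the mean of $|u_n+1|^2$ on $B_{\e_n}(x)$. Then $\pi_n$ is continuous, and $\pi_n\to4\chi_{\{u=1\}}$ in $L^1(U)$. Consider the closed cubes of the grid $\e_n\mathbb Z^d$ that meet $U$. Call a cube \emph{mixed} if $\pi_n=1$ at one of its points $x$. In that case $F_{\e_n}(u_n,B_{\e_n}(x))\ge c_0\e_n^{d-1}$. So there are at most $C\e_n^{1-d}$ mixed cubes, with $C$ independent of $U$.

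Let $A_n$ be the union of the cubes on which $\pi_n>1$. Every face of $\partial A_n$ that meets $U$ belongs to a mixed cube, so the perimeter of $A_n$ in $U$ is at most $C$. The mixed cubes have total volume at most $C\e_n$, so $\chi_{A_n}\to\chi_{\{u=1\}}$ in $L^1(U)$. Lower semicontinuity of the perimeter concludes the proof.
\end{proof}

\section{Boundary layers}

For $x_0\in\partial\Omega$ and $a=\pm1$, let $\B_r$ be the set of $v\in H^k(\Omega)$ that equal $a$ outside a compact subset of $Q_r$. The coordinates are those of Lemma \ref{geom}.

\begin{proposition}\label{layer}
Let $q\in\Q$ and assume {\rm(G)}. For $\Hd$-a.e.\ $x_0\in\partial\Omega$, the number $\gamma:=\gamma_a(\nu_\Omega(x_0))$ satisfies $\gamma\ge-C$. Moreover, the following holds for every $\sigma>0$ and all sufficiently small $r$.
\begin{itemize}
\item[(a)] There are $v_\e\in\B_r$ such that $v_\e\to a$ in $L^2(\Omega)$, $\limsup_\e G_\e(v_\e,\Omega)<+\infty$, and $\limsup_\e F_\e(v_\e,\Omega)\le(\gamma+\sigma)r^{d-1}$.
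\item[(b)] If $q\in\inte\Q$, or if $\partial\Omega$ is flat near $x_0$, then $\inf_{\B_r}F_\e(\cdot,\Omega)\ge(\gamma-\sigma)r^{d-1}$ for all small $\e$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\eta$ be small, take $r,K,\psi$ from Lemma \ref{geom}, and put $H:=\{x_d>0\}$. By \eqref{gar} and \eqref{meps}, for small $\e$,
\begin{equation}\label{Bbound}
F_\e(v,\Omega)\ge\delta G_\e(v,\Omega)-Cr^{d-1}\qquad\text{for all }v\in\B_r\text{ of finite energy}.
\end{equation}
Mollifying $\psi$ at scale $\e$ gives $\psi_\e$ with $|\psi_\e-\psi|\le\eta\e$ and $|\nabla^{(j)}\psi_\e|\le C\eta\e^{1-j}$ for $1\le j\le k$. For $b\in\R$, the shear $\Phi_b(y):=(y',y_d+\psi_\e(y')+b)$ preserves volume. By the chain rule, for $\Phi=\Phi_b$ or $\Phi=\Phi_b^{-1}$,
\begin{equation}\label{shear}
\bigl|f_\e[v\circ\Phi]-f_\e[v]\circ\Phi\bigr|+\bigl|e_\e[v\circ\Phi]-e_\e[v]\circ\Phi\bigr|\le C\eta\,e_\e[v]\circ\Phi .
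\end{equation}

\emph{Step 1: proof of} (a). Let $(T,v)$ be admissible in \eqref{gamma}, with finite energy. On $H$, let $V_\e$ consist of as many adjacent horizontal translates of $v(\cdot/\e)$, with period $\e T$, as fit compactly over $Q'_r$, and let $V_\e=a$ elsewhere. Take $b=-\eta\e$. By \eqref{geom2}, the set $A:=\Phi_b^{-1}(\Omega\cap Q_r)$ is contained in $H$. For small $\e$ it contains all $y$ with $y'\in K\cap Q'_r$ and $2\eta\e<y_d<\e T$.

Put $v_\e:=V_\e\circ\Phi_b^{-1}$ on $\Omega\cap Q_r$ and $v_\e:=a$ elsewhere. Then $v_\e\in\B_r$, $v_\e\to a$ in $L^2$, and $G_\e(v_\e,\Omega)$ is bounded. By \eqref{shear},
\[
F_\e(v_\e,\Omega)\le F_\e(V_\e,H)+C\eta G_\e(V_\e,H)+CG_\e(V_\e,H\setminus A).
\]
By the Riemann--Lebesgue lemma and \eqref{geom1},
\[
\limsup_\e F_\e(v_\e,\Omega)\le\frac{r^{d-1}}{T^{d-1}}\Bigl(F_1(v,H)+C\eta G_1(v,H)+CG_1(v,H\cap\{y_d<2\eta\})\Bigr).
\]
The last two terms tend to $0$ with $\eta$. Comparing with \eqref{Bbound} gives $\gamma\ge-C$. Choosing $v$ almost optimal and then $\eta$ small gives (a).

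\emph{Step 2: removal of the rough part of the boundary.} If $\partial\Omega$ is flat near $x_0$, then (b) follows from \eqref{gamma} by scaling. So let $q\in\inte\Q$ and $v\in\B_r$. Since $\gamma\le0$, we may assume $F_\e(v,\Omega)\le0$. Then $G_\e(v,\Omega)\le Cr^{d-1}$ by \eqref{Bbound}. Put
\[
N:=\eta^{-1/2},\qquad h(x):=\dist(x',K)-x_d+\psi(x'),\qquad\zeta:=\min\bigl\{1,N^{-1}(h/\e-3)^+\bigr\}.
\]
The function $h$ is $3$-Lipschitz. Hence $\osc_\e\zeta\le6/N$, and $\osc_\e\zeta=0$ outside $L:=\{0<h<(N+6)\e\}$. By \eqref{geom2}, the set $\Omega\cap Q_r\cap\{h>0\}$ lies in $B:=Q_r\setminus(K\times\R)$. Since $\partial_dh=-1$, the volume of $L\cap\Omega\cap Q_r$ is at most $(N+6)\e\eta r^{d-1}$. Using \eqref{quad}, we get
\[
R_\e(\zeta;v,a)\le\frac CN\bigl(G_\e(v,\Omega)+(N+6)\eta r^{d-1}\bigr)\le C\sqrt\eta\,r^{d-1}.
\]
The set $B$ has density zero at every point outside $\overline{Q_r}$. It also has density zero at $\Hd$-a.e.\ point of $\Sigma$, namely above the density points of $K$. So \eqref{meps} and \eqref{geom1} give $m_\e(B)\le C\eta r^{d-1}$ for small $\e$. Corollary \ref{weighted} now yields $\int_\Omega\zeta f_\e[v]\ge-C\sqrt\eta\,r^{d-1}$.

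Apply \eqref{loc1} to $v$ and $a$ with the weight $1-\zeta$, and choose $t$ for which the energy does not exceed its mean. We obtain $w\in\B_r$ with
\begin{equation}\label{w}
F_\e(w,\Omega)\le F_\e(v,\Omega)+C\sqrt\eta\,r^{d-1},\qquad w=a\text{ on }\{h>(N+6)\e\}.
\end{equation}
By \eqref{Bbound}, also $G_\e(w,\Omega)\le Cr^{d-1}$.

\emph{Step 3: flattening.} Let $\tau:=4\eta(N+6)\le28\sqrt\eta$, $b:=(\tau+\eta)\e$, and $D:=\Phi_b(H)$. If $x\in D$, then $s:=x_d-\psi(x')>\tau\e$. If in addition $x\in Q_{2r}$ and $h(x)\le(N+6)\e$, then
\[
2\eta\dist(x',K)\le2\eta s+2\eta(N+6)\e<s,
\]
so $x\in\Omega$ by \eqref{geom2}. Extend $w$ by $a$ outside $\Omega$. We have just shown that $w=a$ near every point of $D\setminus\Omega$. Hence $w-a\in H^k(D)$, and
\[
F_\e(w,\Omega)=F_\e(w,D)+F_\e(w,Z),\qquad Z:=(\Omega\cap Q_r)\setminus D .
\]

The vertical sections of $Z$ have length at most $(\tau+2\eta)\e$. Use an extension operator that is bounded on both $L^2$ and $H^1$ \cite[Theorem 5.24]{AF}, and the inequality $\sup\varphi^2\le\int_\R(\e^{-1}\varphi^2+\e|\varphi'|^2)$ on vertical lines. This gives
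\[
\int_Z\varphi^2\le C\sqrt\eta\int_\Omega(\varphi^2+\e^2|\nabla\varphi|^2)\qquad\text{for all }\varphi\in H^1(\Omega).
\]
Apply this to the derivatives of $w$ of orders $1,\dots,k-1$. The other terms of $f_\e$ are non-negative, so $F_\e(w,Z)\ge-C\sqrt\eta\,r^{d-1}$.

Finally, $w\circ\Phi_b$ equals $a$ on $H$ outside a compact subset of $Q_{r'}$, where $r':=(1+\sqrt d\,\eta)r$. By \eqref{shear} and \eqref{gamma},
\[
F_\e(w,D)\ge\gamma(r')^{d-1}-C\eta r^{d-1}.
\]
Together with \eqref{w} and $\gamma\ge-C$, this gives $F_\e(v,\Omega)\ge(\gamma-C\sqrt\eta)r^{d-1}$. All the smallness conditions on $\e$ were independent of $v$, so (b) follows.
\end{proof}

If all $q_\ell\ge0$, then $f_\e\ge0$ and $\gamma_a=0$. In this case Corollary \ref{weighted} and both parts of Proposition \ref{layer} hold trivially, without (G), and the term containing $m_\e$ can be omitted.

\section{Lower bound}

In this section and in Proposition \ref{upper} we assume that either $q\in\Q$ and (G) holds, or all $q_\ell\ge0$. We fix $u\in BV(\Omega;\{\pm1\})$, write $\mu:=\mu_u$, and allow $C$ to depend on $u$.

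To $\mu$-a.e.\ point $x$ we attach a normal $\nu(x)$, a density $j(x)$, and a model $u^x_\e$ with limit $u^x$:
\begin{itemize}
\item on $S(u)$, $\nu(x)$ points into $\{u=1\}$, $j(x):=g(\nu(x))$, and $u^x_\e:=\overline u_\e^{\nu(x)}(\cdot-x)$;
\item on $\partial\Omega$, $\nu(x):=\nu_\Omega(x)$, $j(x):=\gamma_{\tr u(x)}(\nu(x))$, and $u^x_\e:=\tr u(x)$.
\end{itemize}
By Propositions \ref{cell} and \ref{layer}, $j\in L^\infty(\mu)$, and $\F(u)=\int j\,d\mu$. For $\mu$-a.e.\ $x$, the cubes $Q=x+Q_r^{\nu(x)}$ satisfy, as $r\to0$,
\[
\mu(Q),\ \mu(\overline Q)=(1+o(1))r^{d-1},\qquad\int_{\overline Q}|j-j(x)|\,d\mu=o(r^{d-1}),\qquad|\{u\ne u^x\}\cap Q\cap\Omega|=o(r^d).
\]

Fix $\sigma\in(0,1/2)$. By Morse's covering theorem \cite{FL}, a fine cover by closed centred cubes of arbitrary orientation has a countable disjoint subfamily covering $\mu$-almost everything. So there are finitely many cubes $Q_i=x_i+Q_{r_i}^{\nu(x_i)}$, with disjoint closures, $r_i<1$, and $\overline{Q_i}\subset\Omega$ when $x_i\in\Omega$, with the following properties. If $P_i$ is the concentric cube of side $(1-\sigma)r_i$, then
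\begin{equation}\label{cover}
\begin{gathered}
\mu\Bigl(\R^d\setminus\bigcup_iP_i\Bigr)\le C\sigma,\qquad\sum_ir_i^{d-1}\le C,\qquad\Bigl|\sum_ij(x_i)r_i^{d-1}-\F(u)\Bigr|\le C\sigma,\\
|\{u\ne u^{x_i}\}\cap Q_i\cap\Omega|\le\sigma^2r_i^d .
\end{gathered}
\end{equation}
Moreover, when $x_i\in\partial\Omega$, Proposition \ref{layer} applies to $P_i$ and $Q_i$ with $a=\tr u(x_i)$.

Choose $\zeta_i\in C_c^\infty(Q_i;[0,1])$ with $\zeta_i=1$ on $P_i$ and $|\nabla\zeta_i|\le C/(\sigma r_i)$. Put $\zeta_0:=1-\sum_i\zeta_i$ and $A_i:=Q_i\cap\Omega$. Then, for small $\e$,
\begin{equation}\label{small}
\int\zeta_0\,d\mu\le C\sigma,\qquad\int_{A_i\cap\{u\ne u^{x_i}\}}|\nabla\zeta_i|+\int_{A_i}(1-\zeta_i)e_\e[u^{x_i}_\e]\le C\sigma r_i^{d-1}.
\end{equation}

\begin{proposition}\label{lower}
Let $\e_n\to0$ and $u_n\to u$ in $L^2(\Omega)$. If $q\in\inte\Q$, or all $q_\ell\ge0$, or $\partial\Omega$ is flat near almost every point, then $\liminf_nF_{\e_n}(u_n,\Omega)\ge\F(u)$. In the remaining case the lower limit is at least $F_0(u)-C_0$, with $C_0$ independent of $u$.
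\end{proposition}
\begin{proof}
We may assume that the energies are bounded. By Lemma \ref{apriori}, the estimate \eqref{rem} is then available. We write $\e$ for $\e_n$.

\emph{The cubes.} Apply \eqref{loc1} on $A_i$ to $u_n$ and $u^{x_i}_\e$ with the weight $\zeta_i$. For small $\e$, every $w_t$ equals the model outside a compact subset of $Q_i$. So $F_\e(w_t,A_i)\ge(j(x_i)-\sigma)r_i^{d-1}$, by \eqref{g} or by Proposition \ref{layer}(b). By \eqref{rem} and \eqref{small},
\begin{equation}\label{cubes}
\liminf_n\int_\Omega\zeta_if_\e[u_n]\ge(j(x_i)-C\sigma)r_i^{d-1}.
\end{equation}

\emph{The remainder.} For $s>0$ put $\hat u:=\tilde u*\rho_s$ and $\zeta^a:=\zeta_0(1+a\hat u)/2$, so that $\zeta^1+\zeta^{-1}=\zeta_0$. By Corollary \ref{weighted}, \eqref{rem}, and \eqref{meps},
\[
\liminf_n\int_\Omega\zeta^af_\e[u_n]\ge-C\int_{\{u=-a\}}|\nabla\zeta^a|-C\int_{\partial\Omega}\zeta_0\,d\Hd.
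\]
On $\{u=-a\}$ we have $1+a\hat u=|\hat u-u|$. Therefore
\[
\limsup_{s\to0}\int_{\{u=-a\}}|\nabla\zeta^a|\le\limsup_{s\to0}\int_\Omega\bigl(|\nabla\zeta_0||\hat u-u|+\zeta_0|\nabla\hat u|\bigr)\le\int\zeta_0\,d|D\tilde u|\le C\sigma .
\]
Summing over $a$ gives $\liminf_n\int_\Omega\zeta_0f_\e[u_n]\ge-C\sigma$.

Add this estimate to \eqref{cubes}, use \eqref{cover}, and let $\sigma\to0$. This proves the first assertion. For the second, repeat the argument with $j$ equal to a negative constant on $\partial\Omega$, using \eqref{Bbound} in place of Proposition \ref{layer}(b).
\end{proof}

\section{Upper bound}

\begin{proposition}\label{upper}
We have $\Gamma\text{-}\limsup_\e F_\e(u,\Omega)\le\F(u)$.
\end{proposition}
\begin{proof}
We keep the cubes of the previous section. By \eqref{tile} or Proposition \ref{layer}(a), applied in $P_i$, there are functions $v^i_\e\to u^{x_i}$ in $L^2(A_i)$ that equal $u_\e^{x_i}$ on $A_i\setminus P_i$, have bounded $G_\e(v^i_\e,A_i)$, and satisfy
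\[
\limsup_\e F_\e(v^i_\e,A_i)\le(j(x_i)+C\sigma)r_i^{d-1}.
\]
Let $z_\e$ be as in Lemma \ref{ref}. Apply \eqref{loc1} on $A_i$ to $v^i_\e$ and $z_\e$ with the weight $\zeta_i$, and choose $t$ for which the energy does not exceed its mean. Define $u_\e$ as the resulting function on each $A_i$, and as $z_\e$ elsewhere. For small $\e$ we have $u_\e\in H^k(\Omega)$. By \eqref{rem}, \eqref{cover}, \eqref{small}, and Lemma \ref{ref},
\[
\limsup_\e F_\e(u_\e,\Omega)\le\sum_i(j(x_i)+C\sigma)r_i^{d-1}+C\int\zeta_0\,d\mu\le\F(u)+C\sigma.
\]
Moreover $\limsup_\e\|u_\e-u\|_2^2\le C\sigma^2\sum_ir_i^d\le C\sigma^2$. A diagonal argument as $\sigma\to0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{growth}]
Theorem \ref{main}(i) follows from Propositions \ref{cell}, \ref{compact}, \ref{layer}, \ref{lower}, and \ref{upper}. Theorem \ref{main}(iii) follows from \eqref{gar}, \eqref{meps}, and Propositions \ref{lower} and \ref{upper}. Theorem \ref{growth}(i) follows from Propositions \ref{domain}, \ref{lower}, and \ref{upper}.

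In the two remaining cases, Lemma \ref{apriori} gives the value $+\infty$ outside $L^2(\Omega;\{\pm1\})$. Since the $\Gamma$-limsup is lower semicontinuous, it suffices to show that it equals $-\infty$ on a dense subset of $L^2(\Omega;\{\pm1\})$.

Let $q\notin\Q$, and let $v$ be a compactly supported perturbation of $a$ with $F_1(v,\R^d)<0$. Take $u\in BV(\Omega;\{\pm1\})$ equal to $a$ on some ball. In the concentric ball of half the radius, $z_\e=a$ for small $\e$. Insert there $\lfloor\e^{1/2-d}\rfloor$ disjoint translates of $v(\cdot/\e)$. The squared $L^2$ distance from $z_\e$ is $O(\e^{1/2})$, and the energy is at most $C-c\e^{-1/2}$. This proves Theorem \ref{main}(ii).

Now let $\limsup W(s)/s^2<\lambda''<\lambda<\lambda'<\Lambda(q,\Omega)$. Along a sequence $\e\to0$ there are functions $w=w_\e$ with $\|w\|_2=1$ and $\e\int_\Omega p_\e[w]<-\lambda'$. By \eqref{lin}, $\sum_{\ell=1}^k\e^{2\ell}\|\nabla^{(\ell)}w\|_2^2\le C$. Take a partition of unity $\{\zeta_i\}$ subordinate to cubes of side $2N\e$, with $\sum_i\osc_\e\zeta_i\le C/N$. Summing \eqref{loc2} over $i$ gives
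\[
\e\sum_i\int_0^1\!\!\int_\Omega b_\e[\phi^i_tw]\,dx\,dt\le\lambda-\lambda'+C/N,
\]
which is negative for a large fixed $N$. So there is $\tilde w_\e$, with support of diameter $O(\e)$, such that $\int_\Omega b_\e[\tilde w_\e]<0$. Normalize it so that $\|\tilde w_\e\|_2^2=\e^{1/2}$. Along a subsequence, the supports converge to a point $x_0\in\overline\Omega$.

Take $u\in BV(\Omega;\{\pm1\})$ equal to $1$ near $x_0$. Then $z_\e+\tilde w_\e\to u$ in $L^2$. Since $W(1+s)\le\lambda''s^2+C$,
\[
F_\e(z_\e+\tilde w_\e,\Omega)\le C-(\lambda-\lambda'')\e^{-1/2}\to-\infty.
\]
This proves Theorem \ref{growth}(ii).
\end{proof}

\section{Analysis of the cell problems}

We first prove the formula for $g$ anticipated in the introduction of \cite{BDT}.

\begin{proposition}\label{periodic}
For every $q$, the number $g(\nu)$ is the infimum of $F_{\e_0}(v,Q_1^\nu)$ over $\e_0\in(0,1)$ and over the functions $v\in H^k_{\rm loc}(\R^d)$ that equal $\pm1$ near $\{x\cdot\nu=\pm1/2\}$ and are $1$-periodic along the edges of $Q_1^\nu$ orthogonal to $\nu$.
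\end{proposition}
\begin{proof}
After rescaling and periodic extension, a competitor for \eqref{g} is of this form. Conversely, let $v$ be of this form with finite energy. Reset it to $\pm1$ for $\pm x\cdot\nu\ge1/2$, and put $v_\e:=v(\e_0\,\cdot/\e)$. Apply \eqref{loc1} and \eqref{rem} to $v_\e$ and $\overline u^\nu_\e$ with a weight $\zeta\in C_c^\infty(Q_1^\nu;[0,1])$. The functions $w_t$ are admissible for \eqref{g} after rescaling, so
\[
g(\nu)\le F_{\e_0}(v,Q_1^\nu)\int_{\nu^\perp}\zeta\,d\Hd+C\int_{Q_1^\nu\cap\nu^\perp}(1-\zeta)\,d\Hd .
\]
Let $\zeta\uparrow1$.
\end{proof}

\begin{remark}\label{compare}
In the setting of Theorem \ref{main}(i), the limit is $F_0$ if and only if $\gamma_{\pm1}(\nu_\Omega)=0$ a.e. If $\partial\Omega$ is $C^1$, its Gauss map is continuous and onto, and the sets $\{\gamma_a<0\}$ are open. The condition then says that $F_1(v,H_\nu)\ge0$ for every $\nu$ and every perturbation $v$ of $\pm1$ with bounded support.

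Under the hypotheses of \cite[Theorem 1.3]{BDT}, Corollary 3.7 and Remark 3.8 of that paper give $F_\e\ge\delta G_\e$ on every bounded $C^1$ set, for small $\e$. The constants constructed there depend on $W$ only through (H2). Taking a ball and rescaling shows that $q\in\inte\Q$. Applying the inequality with the potential $(|s|-1)^2$ to $tw$, and letting $t\to\infty$, gives $\Lambda(q,\Omega)\le1-\delta$; so (G) holds. Finally, $F_\e\ge0$ forces the boundary term to vanish. Thus that theorem is a special case of Theorem \ref{main}(i).
\end{remark}

\begin{proof}[Proof of Corollary \ref{CSZ}]
We claim that $\Q=[-\kappa_1,+\infty)$. If $v-a$ has compact support, then $\{v'\ne0\}$ is a union of bounded intervals at whose endpoints $v'=0$. Hence $F_1(v,\R)\ge0$ for $\kappa\le\kappa_1$. The same splitting shows that $\kappa_1$ is the constant called $k_1$ in \cite{CSZ}. If $\kappa>\kappa_1$, some $v$ with $v'=0$ on $\partial J$ has negative energy on $J$. Reflect it evenly many times and join both ends to $1$ at a bounded cost. This shows that $-\kappa\notin\Q$.

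Now apply Theorem \ref{main}. The symmetries $x\mapsto-x$ and $u\mapsto-u$ show that $g$ is constant and that $\gamma_a(\nu)$ depends on neither $a$ nor $\nu$. For $\kappa<\kappa_1$, equi-coercivity in $L^2$ implies that the $\Gamma$-limits in $L^1$ and $L^2$ agree.
\end{proof}

\begin{remark}\label{critical}
Let $\Omega$ be an interval, let $q\in\partial\Q$, and assume (G). Then the $\Gamma$-limit exists on all of $L^2(\Omega)$. It is $\F$ if $g>0$. If $g=0$, it equals $2\gamma_1=2\gamma_{-1}$ on $L^2(\Omega;\{\pm1\})$ and $+\infty$ elsewhere.

Indeed, let $x_1<\dots<x_N$ be Lebesgue points of $u\in L^2(\Omega;\{\pm1\})$ with alternating values $a_i$. Take a partition of unity $\zeta_0,\dots,\zeta_N$ that passes from $\zeta_{i-1}$ to $\zeta_i$ in $(x_i-r,x_i+r)$, with slopes at most $C/r$. Argue as for \eqref{cubes}. For $0<i<N$ use as model a transition from $a_i$ to $a_{i+1}$ at the midpoint of $(x_i,x_{i+1})$, and for $i=0,N$ use the constants $a_1,a_N$. The errors \eqref{rem} vanish as $r\to0$, so the $\Gamma$-liminf is at least $(N-1)g+\gamma_{a_1}+\gamma_{a_N}$. If $u\notin BV$, then $N$ is arbitrary, which settles the case $g>0$. If $g=0$, lower semicontinuity of the limit on $BV$ forces $\gamma_1=\gamma_{-1}$, and the upper bound extends by density.
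\end{remark}

We end with two examples. In both, $k=2$ and the norms are Euclidean (Frobenius).

\begin{example}\label{wetting}
Let $d\ge1$, $-2<q_1<-1$, and
\[
W_M(s):=(|s|-1)^2+MV(s),\qquad V(s):=(s+1)^2\dist\bigl(s,[\tfrac12,\tfrac32]\bigr)^2 .
\]
For $M>0$ this potential satisfies (H1), (H2), (M), and (G). We claim that, for large $M$, we have $q\in\inte\Q$ and $\gamma_1<\gamma_{-1}\le0$.

\emph{Stability in the bulk.} Let $I:=(-\frac14,\frac14)$. Put $P(s):=-3s$ on $I$ and $P(s):=s-\sgn s$ elsewhere, so that $P^2\le(|s|-1)^2$. Let $v-a\in H^2(\R^d)$ have compact support. Since $\|\Delta v\|_2=\|\nabla^2v\|_2$,
\[
\int|\nabla v|^2-4\int_{\{v\in I\}}|\nabla v|^2=-\int P(v)\Delta v\le\frac12\int\bigl((|v|-1)^2+|\nabla^2v|^2\bigr).
\]
Let $X$ be the truncation to $\overline I$. Integrating by parts on lines gives
\[
\int_{\{v\in I\}}|\partial_iv|^3=-2\int X(v)|\partial_iv|\,\partial_{ii}v\le\frac14\int\bigl(|\partial_iv|^2+|\partial_{ii}v|^2\bigr).
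\]
Since $t^2\le\eta|t|^3+\eta^{-2}$ and $V\ge c$ on $I$, we obtain
\[
(1-\eta)\int|\nabla v|^2\le\Bigl(\frac12+\eta\Bigr)\int\bigl((|v|-1)^2+|\nabla^2v|^2\bigr)+C_\eta\int V(v).
\]
Taking $\eta$ small, we find $M_0$ such that $q\in\inte\Q$ for all $M\ge M_0$.

\emph{The phase $1$.} Let $w$ solve $w''+w'+w=0$ with $w(0)=1$ and $w'(0)=-1$. By a classical identity (\cite[\S7.8]{HLP}; see also \cite[Proposition 2.3]{CSZ}),
\[
\int_0^\infty(w^2-|w'|^2+|w''|^2)=\int_0^\infty(w+w'+w'')^2+(w(0)+w'(0))^2=0.
\]
Hence $\int_0^\infty(w^2+q_1|w'|^2+|w''|^2)<0$. Cut $w$ off far from $0$, and multiply it by a small constant and by a wide tangential cut-off. Adding $1$ gives a competitor for \eqref{gamma} with negative energy and values in $[\frac12,\frac32]$. So $\gamma_1\le-c$, with $c>0$ independent of $M$.

\emph{The phase $-1$.} Let $v$ be a competitor for $\gamma_{-1}(\nu)$. Place a small rescaled copy of $v$ at the centre of a face of a cube, and apply \eqref{gar} for $W_{M_0}$. For $M>M_0$ this gives
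\[
F_1(v,H_\nu)\ge\int_{H_\nu}\Bigl(\delta|\nabla v|^2+(M-M_0)V(v)-C\omega(|v+1|)e^{-\theta x\cdot\nu}\Bigr)dx .
\]
On a normal line where $\sup|v+1|=m$, the integral is at least
\[
2\sqrt{\delta(M-M_0)}\,\min_\pm\Bigl|\int_{-1}^{-1\pm m}\sqrt V\Bigr|-\frac C\theta\,\omega(m).
\]
The infimum of this quantity over $m\ge0$ tends to $0$ as $M\to\infty$. Hence $\gamma_{-1}\to0$, which proves the claim.
\end{example}

\begin{example}
If $W(s)\le C(1+s^2)$, no negative value of $q_1$ is admissible for all Lipschitz domains. Let $d=2$, $q_1<0$, and $\Omega_\alpha:=\{0<x_1<1,\ |x_2|<\alpha x_1\}$. Choose $h\in C_c^\infty(0,\infty)$ varying so slowly that $\int t\,(q_1h^2+2|h'|^2)\,dt<0$, and put $w(x):=x_2h(x_1)$. On the infinite sector $\{|x_2|<\alpha x_1\}$ we have
\[
\int p_1[w]\le-c\alpha+C\alpha^3,\qquad\int w^2\le C\alpha^3.
\]
Testing with $w(\cdot/\e)$ gives $\Lambda(q,\Omega_\alpha)\ge c\alpha^{-2}$ for small $\alpha$. So Theorem \ref{growth}(ii) applies on thin triangles. In particular, \cite[Theorem 1.3]{BDT} does not extend to Lipschitz domains with thresholds independent of $\Omega$.
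\end{example}

\end{document}
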